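\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{theorem}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\state}[1]{\noindent{\bf #1.\enspace}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\cube}{\mathbb{B}_\infty}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\LimOut}{LimOut}
\DeclareMathOperator*{\minimize}{minimize}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

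\begin{document}

\begin{center}
{\large\bf Consistent Smoothing of Tame Mappings\\ with a Fixed Number of Oracle Calls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent {\bf Abstract}.\quad A smoothing method is justified when the derivatives of its approximations accumulate at generalized derivatives of the actual mapping. Known explicit formulas achieve this under structural or regularity assumptions, and mollifiers achieve it at the price of integration in $n$ dimensions. We give one explicit formula that produces, for every locally Lipschitz semialgebraic or subanalytic mapping on $\reals^n$, infinitely differentiable approximations whose Jacobians accumulate only in the Clarke Jacobian. The formula is deterministic, treats the mapping as a black box, and uses $(n+1)^2$ calls to a first-order oracle per evaluation, regardless of the accuracy. No deterministic method succeeds with $n$ calls. With other choices of parameters, the construction covers every o-minimal structure. It yields weakly consistent approximations of composite problems without regularity or qualification conditions, admits a derivative-free version, and runs in polynomial time for inverse problems with ReLU networks. The proof rests on a uniform form of semismoothness: near any point, a tame mapping is accurately predicted by its linearizations at one of any $n+1$ sufficiently separated scales.

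\medskip

\noindent{\bf }\quad 

\baselineskip=15pt

\section{Introduction}

Smoothing turns a nonsmooth minimization problem into a sequence of problems to which standard algorithms apply. Without convexity, these algorithms return nearly stationary points, and the approach is sound only if such points accumulate at stationary points of the actual problem. Can approximations with this guarantee be constructed when nothing is known about the origin of the nonsmoothness? If so, how expensive is it to evaluate them?

In this paper, we answer both questions for tame mappings. The class includes locally Lipschitz continuous compositions of analytic functions, maxima, minima, norms, and eigenvalues of symmetric matrices, nested to any depth. A single formula furnishes the approximations. Each evaluation requires $(n+1)^2$ oracle calls in dimension $n$, and this number does not grow as the approximation error vanishes.

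Our starting point is the framework of Royset \cite{Royset} for the problem
\begin{equation}\label{eqn:actual}
\minimize_{x\in\reals^n}~\phi(x) = \iota_X(x) + h\big(F(x)\big),
\end{equation}
in which $X$ is nonempty and closed, $\iota_X$ is its indicator function, $h$ is proper, lower semicontinuous, and convex, and $F:\reals^n\to\reals^m$ is locally Lipschitz continuous. The framework converts assumptions about approximations of $X$, $h$, and $F$ into conclusions about minimizers and stationary points. Convexity makes $h$ easy to handle. For $F$, one must verify that derivatives converge in a suitable sense, and \cite{Royset} does so for several special structures. We seek smooth mappings $F^\nu$ with the property
\begin{equation}\label{eqn:goal}
x^\nu\to x ~~~\Longrightarrow~~~ F^\nu(x^\nu)\to F(x) ~~\mbox{ and }~~ \dist\big(\nabla F^\nu(x^\nu),\, JF(x)\big)\to 0,
\end{equation}
where $JF$ is the Clarke Jacobian. This implies the componentwise requirement in \cite{Royset}. For $m=1$, it amounts to the gradient consistency of Chen \cite{Chen}.

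There are two established routes to \eqref{eqn:goal}. The first one smooths the building blocks of $F$. It succeeds for convex functions composed with smooth mappings and for certain other structures involving max-functions \cite{Chen,BurkeHoheisel,BurkeHoheiselKanzow,BurkeChenSun}, as well as for ReLU networks in which each unit has its own bias among the variables \cite{Jordan}. It fails for general compositions. Consider
\begin{equation}\label{eqn:counter}
f(x) = x + 8\max\{0,x\} - 4\max\{0,2x\},
\end{equation}
which is simply $f(x)=x$. After $\max\{0,\gamma\}$ is replaced by $\nu^{-1}\ln(1+\exp(\nu\gamma))$, the derivative equals $1$ at $0$ and $-1/5$ at $(\ln 3)/\nu$. The approximations therefore have stationary points tending to $0$, although $f$ has none. Schechtman \cite{Schechtman} shows that the gradients of a uniformly Lipschitz definable family converge to a conservative field in the sense of \cite{BoltePauwels}, but such a field can be larger than $Jf$.

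The second route is convolution with a mollifier \cite{Ermoliev}; see also \cite{CzarneckiRifford}. It achieves \eqref{eqn:goal} for every locally Lipschitz continuous mapping, but each evaluation is an integral in $n$ dimensions, which is usually estimated by sampling. Kornowski and Shamir \cite{KornowskiShamir} ask what deterministic black-box smoothing can accomplish. When the guarantees must be uniform over all Lipschitz functions, the cost depends on $n$ \cite{Jordan} and is in fact exponential in $n$ \cite{Kornowski}. For definable mappings, smooth approximations with controlled Lipschitz constants are constructed in \cite{Fischer,DrusvyatskiyLarsson,NguyenValette}. These constructions start from a stratification of the mapping, which an oracle does not supply.

Our construction needs no building blocks, integrals, or stratifications. It evaluates $F$ and one element of $JF$ at nearby nodes of $n+1$ shifted grids at each of $n+1$ scales. It then moves a preliminary approximation toward each of the resulting linearizations, by no more than a prescribed amount. An inaccurate linearization does no harm, while an accurate one overwrites all earlier errors. Tameness guarantees that an accurate scale is present, and the formula never has to identify it. The main result, Theorem \ref{tMain}, establishes \eqref{eqn:goal} with parameters that depend only on $n$ and $\nu$ when $F$ is subanalytic. The index from which its estimates hold depends on $F$, so there is no conflict with \cite{Jordan,Kornowski}. For ReLU networks, we obtain nonasymptotic bounds and polynomial running time.

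Several ingredients have precedents. Shifted families of cubes appear in Kolmogorov's superposition theorem \cite{Kolmogorov}, and the gluing of Taylor polynomials goes back to Whitney \cite{Whitney}. Successive corrections near strata and slowly varying cutoffs are used in \cite{DrusvyatskiyLarsson,NguyenValette}. Letting the data select among local models is the idea behind essentially nonoscillatory schemes \cite{Harten}. Semismoothness of tame mappings at a fixed point is due to Bolte, Daniilidis, and Lewis \cite{BDL}. We need a version that is uniform in the point, and prove it in Section 3.

Section 2 describes the construction. Section 4 establishes consistency, and Section 5 gives examples, including one with inexact function values only. Section 6 treats neural networks. Section 7 derives rates and a lower bound on the number of oracle calls.\\

\state{Terminology} We write $\|\cdot\|$ for the Euclidean norm and for the induced norms of matrices and second derivatives. A {\em cube} is a set $\cube(x,t)=\{v~|~\|v-x\|_\infty\leq t\}$. The convex hull is denoted by $\con$, and lLc abbreviates locally Lipschitz continuous. Subgradients $\partial f$, normal cones $N_X$, epi-convergence, and outer limits $\LimOut$ are as in \cite{VaAn}.

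For lLc $F=(f_1,\dots,f_m)$, the {\em Clarke Jacobian} $JF(x)$ is the convex hull of all limits of $\nabla F(x^\nu)$ along points of differentiability $x^\nu\to x$. The mapping $JF$ is locally bounded, has a closed graph and nonempty convex values, and the $i$th row of any $A\in JF(x)$ belongs to $Jf_i(x)=\con\partial f_i(x)$; see \cite[Sec.~2.6]{Clarke}. Let
\[
J_\delta F(x) = \con \bigcup\big\{JF(v)~\big|~v\in\cube(x,\delta)\big\}.
\]
An {\em oracle} for $F$ assigns to each $v\in\reals^n$ the vector $a_v=F(v)$ and an arbitrary matrix $A_v\in JF(v)$.

{\em Definable} refers to an o-minimal structure on the real field \cite{Dries,DriesMiller}. A mapping is {\em tame} if its restrictions to all cubes are definable in one such structure. It is {\em polynomially tame} if the structure can be chosen polynomially bounded. In such a structure, a positive definable function $\zeta$ on $(0,1]$ satisfies $\zeta(s)\geq s^M$ for some $M$ and all small $s$, and a definable function tending to zero at $0$ is at most $s^\alpha$ for some $\alpha>0$ and all small $s$. Continuous semialgebraic and subanalytic mappings are polynomially tame. We use definable choice and the basic properties of dimension, together with the following facts.
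\begin{enumerate}[{\rm (T1)}]
\item In a definable family of subsets of $\reals$, the number of connected components is bounded. For a definable family of functions on an interval, there is $M$ such that each member is continuously differentiable and monotone on the open subintervals that remain after removing at most $M$ points \cite{Dries,DriesMiller}.
\item If $F$ is definable and lLc and $v(\cdot)$ is an absolutely continuous curve, then, for almost every $t$, one has $(F\circ v)'(t)=Av'(t)$ for all $A\in JF(v(t))$. This is \cite[Thm.~5.8]{DDKL} applied to each component of $F$.
\end{enumerate}

\section{Multiscale Clipping Algorithm}

The construction relies on {\em scales} $0<\rho_0<\dots<\rho_p$, a tolerance $\sigma\in(0,1)$, and a {\em shift} $\xi\in\reals^n$. The shift is arbitrary except in Examples \ref{eAD} and \ref{eValues}. Set
\[
N=(n+1)(p+1) ~~~\mbox{ and }~~~ c=12(n+1)^2.
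\]
We fix a $C^\infty$ function $\omega:\reals\to[0,1]$ with $\omega=0$ on $(-\infty,0]$, $\omega=1$ on $[1,\infty)$, and $0\leq\omega'\leq 2$. The symbol $\kappa$ denotes constants that depend only on $n$ and $\omega$ and grow at most polynomially in $n$.

For $k=0,\dots,p$ and $i=0,\dots,n$, the {\em nodes} of grid $(k,i)$ are the points of
\[
\xi+\rho_k\Big(\ints^n+\tfrac{i}{n+1}(1,\dots,1)\Big).
\]
Its {\em cells} are the cubes of side length $\rho_k$ centered at the nodes. Each node $v$ carries data $a_v\in\reals^m$ and $A_v\in\reals^{m\times n}$, which are arbitrary in this section. For $x$ in the cell with center $v$, let
\[
A_{k,i}(x)=A_v,~~~~T_{k,i}(x)=a_v+A_v(x-v),~~~~\chi_{k,i}(x)=\prod_{l=1}^n\omega\bigg(6(n+1)\Big(\frac12-\frac{|x_l-v_l|}{\rho_k}\Big)-1\bigg).
\]
Ties between cells are immaterial because $\chi_{k,i}$ vanishes near the faces of the cells. The function $\chi_{k,i}$ is $C^\infty$, takes values in $[0,1]$, and has $\|\nabla\chi_{k,i}\|\leq c/\rho_k$ and $\|\nabla^2\chi_{k,i}\|\leq\kappa/\rho_k^2$. Moreover,
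\begin{equation}\label{eqn:cover}
\mbox{for every $x$ and $k$, there is $i$ such that $\chi_{k,i}=1$ in a neighborhood of $x$.}
\end{equation}
Indeed, along a coordinate axis, the faces of different grids at scale $\rho_k$ are at least $\rho_k/(n+1)$ apart. Each coordinate of $x$ is therefore closer than $\rho_k/(2n+2)$ to a face for at most one $i$. This excludes at most $n$ of the $n+1$ grids. For a remaining grid, all the arguments of $\omega$ are at least $2$.

A {\em clipping map} with constants $R\geq 1$ and $\theta\in[0,1]$ is a smooth $\Psi:\reals^m\to\reals^m$ satisfying
\begin{equation}\label{eqn:clip}
\Psi(u)=u \mbox{ if } \|u\|\leq 1,~~~~~\|\Psi(u)\|\leq R,~~~~~\|\nabla\Psi(u)-\lambda(u)I\|\leq\theta \mbox{ for some } \lambda(u)\in[0,1].
\end{equation}
We only use the following two instances:
\begin{align}
\Psi(u)&=\Big(1-\omega\big(\tfrac12\theta\ln\|u\|\big)\Big)u,~~\Psi(0)=0, &&\mbox{with } \theta\in(0,1] \mbox{ and } R=e^{2/\theta};\label{eqn:vectorclip}\\
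\Psi(u)&=\int_0^u\big(1-\omega(|s|-1)\big)\,ds ~~\mbox{ when } m=1, &&\mbox{with } \theta=0 \mbox{ and } R=2.\label{eqn:scalarclip}
\end{align}
Differentiation confirms \eqref{eqn:clip} as well as $\|\nabla^2\Psi\|\leq\kappa$ in both cases.

\medskip

\state{Multiscale Clipping Algorithm}
\begin{description}
\item[Data.] $x\in\reals^n$, scales $\rho_0,\dots,\rho_p$, tolerance $\sigma$, and clipping map $\Psi$.
\item[Step 0.] Obtain $T_{k,i}(x)$ for all $(k,i)$ and set $\eta_{k,i}=3\sigma\rho_k(1+R)^i$.
\item[Step 1.] Set $H(x)=\sum_{i=0}^n\chi_{0,i}(x)T_{0,i}(x)\big/\sum_{i=0}^n\chi_{0,i}(x)$.
\item[Step 2.] For $k=1,\dots,p$ and, within each $k$, for $i=0,\dots,n$, replace $H(x)$ by
\[
H^+(x)=H(x)+\chi_{k,i}(x)\,\eta_{k,i}\,\Psi\bigg(\frac{T_{k,i}(x)-H(x)}{\eta_{k,i}}\bigg).
\]
\item[Step 3.] Return $\hat F(x)=H(x)$.
\end{description}

The denominator in Step 1 is at least one by \eqref{eqn:cover}, and $\chi_{k,i}$ vanishes near the discontinuities of $T_{k,i}$. Hence, $\hat F$ is $C^\infty$ on $\reals^n$ for any data. Its value and all its derivatives at $x$ are explicit functions of the data at $N$ nodes, and these nodes depend only on $x$ and the parameters. If $\omega$ is merely $C^2$, then $\hat F$ is $C^2$ and the next result remains valid.

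\begin{proposition}{\rm (one accurate scale suffices).}\label{pClip}
Let $x\in\reals^n$, $z\in\reals^m$, $L\geq 1$,
\[
\mu=3\sigma(1+R)^{n+1}, ~~~\mbox{ and }~~~ \epsilon=3N(2L\theta+c\mu).
\]
Suppose that $\epsilon\leq 1$, $\rho_{k-1}\leq\sigma\rho_k$ for $k=1,\dots,p$, and the following hold:
\begin{enumerate}[{\rm (a)}]
\item $\|A_{k,i}(x)\|\leq L$ for all $(k,i)$ and $\|T_{0,i}(x)-z\|\leq\sigma\rho_1$ for all $i$.
\item There is $k^\star\in\{0,\dots,p\}$ such that $\|T_{k^\star,i}(x)-z\|\leq\sigma\rho_{k^\star}$ for all $i$.
\end{enumerate}
Then, with $\mathcal C$ being the convex hull of the $N$ matrices $A_{k,i}(x)$, one has
\[
\|\hat F(x)-z\|\leq\rho_p,~~~~~~\dist\big(\nabla\hat F(x),\mathcal C\big)\leq\epsilon,~~~~~~\|\nabla^2\hat F(x)\|\leq\kappa NL^2/\rho_0.
\]
\end{proposition}
\state{Proof} Since $\epsilon\leq1$, we have $\mu\leq 1$ and $(1+\theta)^N\leq 3$. We first claim that, immediately before update $(k,i)$,
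\begin{equation}\label{eqn:invariant}
\|H(x)-z\|\leq\eta_{k,i}-2\sigma\rho_k.
\end{equation}
For $(k,i)=(1,0)$, the right-hand side equals $\sigma\rho_1$ and the claim follows from (a). Update $(k,i)$ moves $H(x)$ by at most $R\eta_{k,i}=\eta_{k,i+1}-\eta_{k,i}$, which gives the claim for $(k,i+1)$. After update $(k,n)$, the error is at most $\eta_{k,n+1}=\mu\rho_k\leq\rho_k$. For $k<p$, this is no greater than $\sigma\rho_{k+1}$ and gives the claim for $(k+1,0)$. For $k=p$, it gives the first assertion.

Next, we identify a stage at which the derivatives of $H$ are under control. If $k^\star\geq1$, take $i$ from \eqref{eqn:cover} for $k=k^\star$. By (b) and \eqref{eqn:invariant}, $\|T_{k^\star,i}-H\|<\eta_{k^\star,i}$ at $x$ before update $(k^\star,i)$, and the same then holds near $x$. Thus, $H^+=T_{k^\star,i}$ near $x$, so that $\nabla H^+(x)\in\mathcal C$ and $\nabla^2H^+(x)=0$.

If $k^\star=0$, consider $H$ from Step 1 and set $w_i=\chi_{0,i}/\sum_j\chi_{0,j}$. At $x$,
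\[
\nabla H=\sum\nolimits_i w_iA_{0,i}+\sum\nolimits_i(T_{0,i}-H)\nabla\chi_{0,i}^\top\Big/\sum\nolimits_j\chi_{0,j}
\]
and $\|T_{0,i}-H\|\leq2\sigma\rho_0$. Consequently, $\dist(\nabla H(x),\mathcal C)\leq(n+1)c\mu$. Since $\|\nabla w_i\|\leq\kappa/\rho_0$ and $\|\nabla^2w_i\|\leq\kappa/\rho_0^2$, the identity $H-z=\sum_iw_i(T_{0,i}-z)$ also yields $\|\nabla^2H(x)\|\leq\kappa L/\rho_0$.

It remains to follow the updates after this stage. We drop the indices and put $u=(T-H)/\eta$. If $x$ lies on a face of a cell, the update has no effect near $x$. Otherwise, $T$ is affine near $x$ and, at $x$,
\begin{equation}\label{eqn:gradupdate}
\nabla H^+=(1-\chi\lambda)\nabla H+\chi\lambda A+\chi\big(\nabla\Psi(u)-\lambda I\big)(A-\nabla H)+\eta\Psi(u)\nabla\chi^\top,
\end{equation}
where $\lambda=\lambda(u)$. Let $d$ and $d^+$ be the distances from $\nabla H(x)$ and $\nabla H^+(x)$ to $\mathcal C$. The sum of the first two terms in \eqref{eqn:gradupdate} is within $d$ of $\mathcal C$ by convexity. Since $\|A-\nabla H\|\leq2L+d$ and $R\eta\leq\mu\rho_k$, we obtain
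\[
d^+\leq(1+\theta)d+2L\theta+c\mu.
\]
There are at most $p(n+1)=N-(n+1)$ updates, and the initial distance is at most $(n+1)c\mu$. Thus, $d\leq(1+\theta)^NN(2L\theta+c\mu)\leq\epsilon$ throughout, which proves the second assertion.

In particular, $\|A-\nabla H\|\leq3L$ in these updates. A second differentiation, together with the bounds $\|I-\chi\nabla\Psi(u)\|\leq1+\theta$ and $\eta\geq\sigma\rho_1\geq\rho_0$, produces
\[
\|\nabla^2H^+\|\leq(1+\theta)\|\nabla^2H\|+\kappa\Big(\frac{L^2}{\eta}+\frac{L}{\rho_k}+\frac{R\eta}{\rho_k^2}\Big)\leq(1+\theta)\|\nabla^2H\|+\frac{3\kappa L^2}{\rho_0}.
\]
Iterating this inequality gives the third assertion.\eop

\section{Uniform Semismoothness}

To verify (b) in Proposition \ref{pClip} with $z=F(x)$, we study the {\em linearization error}
\[
e(x,t)=\max\big\{\|F(v)+A(x-v)-F(x)\|~\big|~v\in\cube(x,t),~A\in JF(v)\big\}.
\]
For a tame lLc mapping, $e(x,t)/t\to0$ as $t\to0$ at each fixed $x$ \cite{BDL}. The convergence is not uniform in $x$. In fact, any $n$ prescribed scales $\rho_1,\dots,\rho_n$ can fail at the same point: for $F(x)=\|x\|_1$ and $x=(\rho_1,\dots,\rho_n)/2$, one has $e(x,\rho_l)\geq\rho_l$ for all $l$. We show that $n+1$ well-separated scales cannot all fail.

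The first step limits the total error across scales. It follows an extremal definable curve, a technique familiar from Kurdyka's work \cite{Kurdyka}.

\begin{proposition}{\rm (integral bound).}\label{pDini}
Suppose that $F$ is tame and lLc and $K$ is a cube. Then, there is $C<\infty$ such that
\[
\int_0^1\frac{e(x,t)}{t^2}\,dt\leq C~~~~\forall x\in K.
\]
\end{proposition}
\state{Proof} Composing $F$ with the projection onto a large cube leaves $e$ unchanged on $K\times(0,1]$. We may thus assume that $F$ is definable and $L$-Lipschitz on $\reals^n$. Then, $JF$ and $e$ are definable. Definable choice furnishes $u(x,t)\in\cube(0,1)$ and $A(x,t)\in JF(x+tu(x,t))$ attaining the maximum in $e(x,t)$. With
\[
q(x,t)=\big(F(x+tu(x,t))-F(x)\big)/t,
\]
we have $e=t\|q-Au\|$. The components of $u$ and $q$ are bounded by $1$ and $L\sqrt n$, respectively. By (T1), there is $C$, independent of $x$, such that $\int_0^1(\|q'\|+L\|u'\|)\,dt\leq C$, where primes indicate derivatives in $t$.

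We apply (T2) on compact subintervals on which $u$ is continuously differentiable. This gives $(tq)'=A(u+tu')$, that is, $q-Au=t(Au'-q')$, for almost every $t$. Hence, $e/t^2\leq\|q'\|+L\|u'\|$ almost everywhere.\eop

The second step is a dimension count, which is akin to the valuation inequality of o-minimal theory \cite{DriesVal}. A {\em gauge} is a continuous, nondecreasing, definable function $\psi:(0,1]\to(0,1]$ with $\psi(s)\leq s$. Every nondecreasing definable $\zeta:(0,1]\to(0,\infty)$ majorizes a gauge: $\zeta$ is continuous on some $(0,s_0]$, and $\min\{s,\zeta(\min\{s,s_0\})\}$ serves. A vector $(t_0,\dots,t_r)$ of positive numbers is {\em $\psi$-separated} if
\[
t_0\leq\psi(1) ~~~\mbox{ and }~~~ t_{j+1}\leq\psi(t_j),~~j=0,\dots,r-1.
\]

\begin{proposition}{\rm (separated vectors avoid thin sets).}\label{pAvoid}
If $Z\subset(0,\infty)^{r+1}$ is definable and $\dim Z\leq r$, then there is a gauge $\psi$ such that $Z$ contains no $\psi$-separated vector.
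\end{proposition}
\state{Proof} For $r=0$, the set $Z$ is finite and a small multiple of the identity works. Let $r\geq1$ and suppose that the claim holds for $r-1$. For $t=(t_0,\dots,t_{r-1})\in(0,\infty)^r$, write $Z_t=\{s~|~(t,s)\in Z\}$. Set $g(t)=\min(\{1\}\cup Z_t)$ if $Z_t$ is finite and $g(t)=1$ otherwise. The function $g$ is positive and definable. The points at which $Z_t$ is infinite or $g$ is discontinuous form a definable set of dimension less than $r$. By the induction hypothesis, there is a gauge $\psi_0$ such that none of these points is $\psi_0$-separated.

For $s\in(0,1]$, let $W_s$ be the set of $\psi_0$-separated $t$ with $t_{r-1}\geq s$. It is a closed subset of $[s,1]^r$ on which $g$ is continuous. Thus, $\zeta(s)=\min(\{1\}\cup g(W_s))$ is positive. It is also definable and nondecreasing, so there is a gauge $\psi\leq\min\{\psi_0,\zeta/2\}$. If $(t,t_r)$ is $\psi$-separated, then $t\in W_{t_{r-1}}$, the set $Z_t$ is finite, and $t_r\leq\zeta(t_{r-1})/2<g(t)$. Therefore, $t_r\notin Z_t$.\eop

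\begin{theorem}{\rm (semismoothness at one of $n+1$ scales).}\label{tScales}
Suppose that $F:\reals^n\to\reals^m$ is tame and lLc and $K$ is a cube. Then, there is a gauge $\psi$ with the following property. If $(t_0,\dots,t_{n+1})$ is $\psi$-separated, $\sigma=t_0$, and $\rho_k=t_{k+1}\cdots t_{n+1}$ for $k=0,\dots,n$, then
\[
\min_{k=0,\dots,n}\frac{e(x,\rho_k)}{\rho_k}\leq\frac\sigma2~~~~\forall x\in K.
\]
\end{theorem}
\state{Proof} For $x\in K$ and $\sigma\in(0,1]$, define
\begin{align}
E(x,\sigma)&=\big\{t\in(0,1]~\big|~e(x,t)>\sigma t/2\big\},\label{eqn:bad}\\
\Gamma(\sigma)&=\sup\big\{b/a~\big|~x\in K,~0<a\leq b\leq1,~(a,b)\subset E(x,\sigma)\big\}.\nonumber
\end{align}
The function $\Gamma$ is definable and nonincreasing, and Proposition \ref{pDini} implies that
\begin{equation}\label{eqn:Gamma}
1\leq\Gamma(\sigma)\leq\exp(2C/\sigma).
\end{equation}
Consider the tuples $(x,\sigma,b_0,\dots,b_n)$ in which every $b_k$ is a positive endpoint of a connected component of $E(x,\sigma)$. They form a definable set with finite fibers over $(x,\sigma)$, so its dimension is at most $n+1$. The same bound holds for its image $Z\subset(0,\infty)^{n+2}$ under
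\[
(x,\sigma,b_0,\dots,b_n)\mapsto(\sigma,\,b_0/b_1,\,\dots,\,b_{n-1}/b_n,\,b_n).
\]
Let $\psi_0$ be a gauge for $Z$ from Proposition \ref{pAvoid}. Choose a gauge $\psi$ with
\[
\psi(s)\leq\psi_0\big(s/\Gamma(s)\big)\big/\Gamma(s),
\]
which is possible because the right-hand side is positive, definable, and nondecreasing.

Let $(t_0,\dots,t_{n+1})$ be $\psi$-separated and suppose that $\rho_0,\dots,\rho_n$ all belong to $E(x,t_0)$ for some $x\in K$. Put $\bar\Gamma=\Gamma(t_0)$ and let $b_k$ be the right endpoint of the component containing $\rho_k$. Then, $\rho_k\leq b_k\leq\bar\Gamma\rho_k$. The corresponding point $(t_0',\dots,t_{n+1}')\in Z$ has $t_0'=t_0$ and $t_j/\bar\Gamma\leq t_j'\leq\bar\Gamma t_j$ for all $j$.

Now, $t_0'\leq\psi(1)\leq\psi_0(1)$. Since $t_j\leq t_0$, we also have $\Gamma(t_j)\geq\bar\Gamma$. It follows successively for $j=0,\dots,n$ that $t_j'\leq1$ and
\[
t_{j+1}'\leq\bar\Gamma\,\psi(t_j)\leq\psi_0\big(t_j/\Gamma(t_j)\big)\leq\psi_0(t_j/\bar\Gamma)\leq\psi_0(t_j').
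\]
We have found a $\psi_0$-separated point of $Z$, a contradiction.\eop

\section{Consistent Approximations}

We now let the parameters of the algorithm vary with $\nu\in\nats$.

\begin{definition}{\rm (schedules).}
A {\em schedule} specifies, for each $\nu$, an integer $p^\nu\in[n,n+\sqrt\nu]$ and positive numbers $t_0^\nu,\dots,t_{p^\nu+1}^\nu$ with $t_0^\nu\leq2^{-\nu^2}$ and $t_{j+1}^\nu\leq(t_j^\nu)^\nu$. The {\em standard schedule} is
\[
p^\nu=n ~~~\mbox{ and }~~~ t_j^\nu=2^{-\nu^{j+2}},~~j=0,\dots,n+1.
\]
\end{definition}

Given a schedule and an oracle for $F$, let $F^\nu$ be the output of the multiscale clipping algorithm with the clipping map \eqref{eqn:vectorclip} and
\[
p=p^\nu,~~~~\theta=1/\nu,~~~~\sigma=t_0^\nu,~~~~\rho_k=t_{k+1}^\nu\cdots t_{p+1}^\nu.
\]
Write $\delta^\nu=\rho_p$ for the largest scale. The mapping $F^\nu$ is $C^\infty$. Its value and derivatives at $x$ require $N^\nu=(n+1)(p^\nu+1)$ oracle calls, all within $\cube(x,\delta^\nu)$.

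\begin{theorem}{\rm (consistent smoothing).}\label{tMain}
Suppose that $F:\reals^n\to\reals^m$ is tame and lLc. Call a schedule {\em valid} for $F$ if, for every cube $K$, there are $\beta$ and $\bar\nu$ such that, for every oracle, every shift, $\nu\geq\bar\nu$, and $x\in K$,
\begin{equation}\label{eqn:main}
\|F^\nu(x)-F(x)\|\leq\delta^\nu,~~~~\dist\big(\nabla F^\nu(x),J_{\delta^\nu}F(x)\big)\leq\frac{\beta N^\nu}{\nu},~~~~\|\nabla^2F^\nu(x)\|\leq\frac{\beta N^\nu}{(\delta^\nu)^{1+2/\nu}}.
\end{equation}
Under a valid schedule, \eqref{eqn:goal} holds. Moreover:
\begin{enumerate}[{\rm (a)}]
\item {\rm (polynomially tame mappings):} The standard schedule, for which $N^\nu=(n+1)^2$, is valid whenever $F$ is polynomially tame. This includes every semialgebraic or subanalytic lLc mapping.
\item {\rm (tame mappings):} There is always a valid schedule with $N^\nu=(n+1)^2$, which may depend on $F$.
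\item {\rm (one schedule for all structures):} Any schedule with $t_1^\nu\leq\exp(-1/(t_0^\nu)^2)$ and $p^\nu\to\infty$, however slowly, is valid for every tame lLc mapping.
\end{enumerate}
\end{theorem}
\state{Proof} Suppose that \eqref{eqn:main} holds and $x^\nu\to x$. Then, $F^\nu(x^\nu)\to F(x)$. Since $JF$ is locally bounded with closed graph and $JF(x)$ is convex, $J_{\delta^\nu}F(x^\nu)$ eventually lies within any prescribed distance of $JF(x)$. As $N^\nu/\nu\to0$, we obtain \eqref{eqn:goal}.

Fix a cube $K$ and let $L\geq1$ be a Lipschitz constant of $F$ on $K+\cube(0,2)$. We apply Proposition \ref{pClip} at $x\in K$ with $z=F(x)$. For any schedule,
\[
\mu\leq3\cdot2^{-\nu^2}(1+e^{2\nu})^{n+1}=o(1/\nu),
\]
so $\epsilon=O(N^\nu/\nu)$ and eventually $\epsilon\leq1$. Also, $\rho_{k-1}/\rho_k=t_k^\nu$ is at most the $\nu$th power of $\sigma$, and thus at most $\sigma/(2L\sqrt n)$ for large $\nu$. Since
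\begin{equation}\label{eqn:slack}
\|T_{0,i}(x)-F(x)\|\leq L\sqrt n\,\rho_0\leq\sigma\rho_1/2,
\end{equation}
all the hypotheses of the proposition other than (b) eventually hold, uniformly on $K$. For $\nu\geq2$, the definition of a schedule gives
\[
\rho_0=t_1^\nu\cdots t_{p+1}^\nu\geq(\delta^\nu)^{1+1/\nu+1/\nu^2+\cdots}\geq(\delta^\nu)^{1+2/\nu}.
\]
Because $\|T_{k,i}(x)-F(x)\|\leq e(x,\rho_k)$, the estimates \eqref{eqn:main} follow once we know that, for large $\nu$,
\begin{equation}\label{eqn:goodscale}
\forall x\in K,~\exists k\in\{0,\dots,p^\nu\}~\mbox{ with }~e(x,\rho_k)\leq\sigma\rho_k/2.
\end{equation}

For (a), the gauge in Theorem \ref{tScales} satisfies $\psi(s)\geq s^M$ for some $M$ and all small $s$. The standard schedule is therefore $\psi$-separated for large $\nu$, and \eqref{eqn:goodscale} holds.

For (b), let $\psi_\nu$ be the minimum of the gauges from Theorem \ref{tScales} for $\cube(0,1),\dots,\cube(0,\nu)$. Take $p^\nu=n$, $t_0^\nu=\min\{2^{-\nu^2},\psi_\nu(1)\}$, and $t_{j+1}^\nu=\min\{(t_j^\nu)^\nu,\psi_\nu(t_j^\nu)\}$. Then, \eqref{eqn:goodscale} holds as soon as $K\subset\cube(0,\nu)$.

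For (c), (T1) furnishes a bound $M$ on the number of components of the sets $E(x,\sigma)$ in \eqref{eqn:bad}. Consecutive scales differ by a factor of at least $\exp(1/\sigma^2)$, which exceeds $\Gamma(\sigma)$ for large $\nu$ by \eqref{eqn:Gamma}. Each component then contains at most one scale, and \eqref{eqn:goodscale} holds when $p^\nu\geq M$.\eop

For $m=1$, the set $Jf(x)=\con\partial f(x)$ in \eqref{eqn:goal} cannot be replaced by $\partial f(x)$ under any smoothing. Smooth uniform approximations of $-|x|$ have maximizers tending to the origin, where $0$ is not a subgradient.

We return to \eqref{eqn:actual}. With multipliers $y,z\in\reals^m$ as in \cite{Royset}, we express stationarity by $0\in S(x,y,z)$, where
\[
S(x,y,z)=\big\{F(x)-z\big\}\times\big(\partial h(z)-y\big)\times\big(JF(x)^\top y+N_X(x)\big).
\]
This is a necessary optimality condition under the usual qualification \cite[Exer.~10.52]{VaAn}. The condition in \cite{Royset} has the larger set $\sum_iy_i\con\partial f_i(x)$ in place of $JF(x)^\top y$, so the next theorem applies to that condition as well. Define
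\[
h^\nu(z)=\min_{w\in\reals^m}\Big\{h(w)+\frac{\|z-w\|^2}{2\delta^\nu}\Big\} ~~~\mbox{ and }~~~ \phi^\nu=\iota_X+h^\nu\circ F^\nu,
\]
and let $S^\nu$ be obtained from $S$ by substituting $h^\nu$ and $F^\nu$ for $h$ and $F$. Each approximating problem minimizes a continuously differentiable function over $X$. Following \cite{Royset}, the pairs $(\phi^\nu,S^\nu)$ are {\em weakly consistent approximations} of $(\phi,S)$ if $\phi^\nu$ epi-converges to $\phi$ and $\LimOut(\gph S^\nu)\subset\gph S$.

\begin{theorem}{\rm (weak consistency for tame composite problems).}\label{tComposite}
Suppose that $F$ in \eqref{eqn:actual} is tame and the schedule is valid for $F$. Then, $\{(\phi^\nu,S^\nu),\nu\in\nats\}$ are weakly consistent approximations of $(\phi,S)$.
\end{theorem}
\state{Proof} The Moreau envelopes $h^\nu$ are convex and epi-converge to $h$; see \cite[Thm.~1.25, Prop.~7.4]{VaAn}. If $x^\nu\to x$, then $F^\nu(x^\nu)\to F(x)$, and $\liminf\phi^\nu(x^\nu)\geq\phi(x)$ because $X$ is closed. For $x\in X$ and large $\nu$, the choice $w=F(x)$ and \eqref{eqn:main} give $\phi^\nu(x)\leq h(F(x))+\delta^\nu/2$. Thus, $\phi^\nu$ epi-converges to $\phi$.

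Suppose that $(u^\nu,v^\nu,w^\nu)\in S^\nu(x^\nu,y^\nu,z^\nu)$ and that, along a subsequence, these six vectors converge to $u,v,w,x,y,z$, respectively. Then, $u=F(x)-z$. By Attouch's theorem \cite[Thm.~12.35]{VaAn}, the graphs of $\partial h^\nu$ converge to that of $\partial h$, so $v+y\in\partial h(z)$. By \eqref{eqn:goal}, a further subsequence has $\nabla F^\nu(x^\nu)\to A\in JF(x)$. Since $w^\nu-\nabla F^\nu(x^\nu)^\top y^\nu\in N_X(x^\nu)$ and $\gph N_X$ is closed, we conclude that $w-A^\top y\in N_X(x)$. Hence, $(u,v,w)\in S(x,y,z)$.\eop

The theorem places no further condition on $X$ or $h$. In particular, they need not be tame, and $h$ may encode nonsmooth equality constraints. If $\dist(0,S^\nu(x^\nu,y^\nu,z^\nu))\to0$, then every cluster point of $(x^\nu,y^\nu,z^\nu)$ solves $0\in S(x,y,z)$.

\section{Examples}

Throughout this section, the schedule is one of those furnished by Theorem \ref{tMain}, so that \eqref{eqn:goodscale} holds.

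\begin{example}{\rm (nested compositions).}
Let $f=F_q\circ\dots\circ F_1$ be a real-valued composition of subanalytic lLc mappings, and let $X$ be closed. Under the standard schedule, if $\dist(0,\nabla f^\nu(x^\nu)+N_X(x^\nu))\to0$, then every cluster point $x$ of $\{x^\nu,\nu\in\nats\}$ satisfies
\[
0\in\con\partial f(x)+N_X(x).
\]
\end{example}
\state{Detail} The function $f$ is polynomially tame and lLc, and we combine \eqref{eqn:goal} with the closedness of $\gph N_X$. The conclusion depends only on $f$ and not on its representation, so the false stationary point of \eqref{eqn:counter} does not arise. For a difference $f=g_1-g_2$ of real-valued subanalytic convex functions, the conclusion sharpens the condition $0\in\partial g_1(x)-\partial g_2(x)+N_X(x)$ reached in \cite[Sec.~3]{Royset}.\eop

\begin{example}{\rm (shared kinks).}
The instance $X=\reals$, $h(z)=z_1+z_2$, and $F(x)=(\max\{-x,x/2\},\min\{0,-x\})$ appears in \cite[Sec.~2]{Royset}. The origin satisfies the componentwise optimality condition used there, although $\phi$ is strictly decreasing. Nearly stationary points of $\phi^\nu$ do not accumulate at the origin.
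\end{example}
\state{Detail} We have $\nabla h^\nu=(1,1)$ and $JF(0)=\con\{(-1,0)^\top,(1/2,-1)^\top\}$. By \eqref{eqn:goal}, the derivatives of $\phi^\nu$ along any $x^\nu\to0$ accumulate in $[-1,-1/2]$.\eop

\begin{example}{\rm (automatic differentiation).}\label{eAD}
Suppose that $a_v=F(v)$ for all $v$, but $A_v$ is only known to equal $\nabla F(v)$ for almost every $v$. This is the case for automatic differentiation of compositions of definable lLc mappings \cite{BoltePauwels}. Then, \eqref{eqn:main}, \eqref{eqn:goal}, and the conclusion of Theorem \ref{tComposite} hold for almost every shift $\xi$.
\end{example}
\state{Detail} The nodes of all the grids, for all $\nu$, form the translate by $\xi$ of a fixed countable set. For almost every $\xi$, none of them lies in the exceptional null set. A single shift thus serves for all $x$ and $\nu$.\eop

\begin{example}{\rm (inexact function values).}\label{eValues}
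Suppose that no derivatives are available and that we can only evaluate mappings $G^\nu$, possibly discontinuous, that satisfy $\|G^\nu-F\|\leq\rho_0^{n+3}$ on each cube for large $\nu$. Here, $\rho_0$ is the smallest scale at index $\nu$. Let $a_v=G^\nu(v)$ and let $A_v$ be the matrix of forward difference quotients of $G^\nu$ at $v$ with step $s=\rho_0^{n+2}$. Then, \eqref{eqn:main}, \eqref{eqn:goal}, and the conclusion of Theorem \ref{tComposite} hold for almost every $\xi\in[0,1]^n$, with $\bar\nu$ depending on $\xi$ and $\{G^\nu\}$. When $p^\nu=n$, an evaluation uses $(n+1)^3$ values of $G^\nu$.
\end{example}
\state{Detail} Fix a cube $K$ and put $K'=K+\cube(0,1)$. Let $D_sF$ be the matrix of forward difference quotients of $F$. By (T1), the derivative of each $f_i$ along a coordinate line through $K'+\cube(0,1)$ agrees, off finitely many points, with a function whose total variation is bounded independently of the line. A function $g$ of total variation $V$ satisfies $\int|g(t+\tau)-g(t)|\,dt\leq V\tau$. Averaging over $\tau\in[0,s]$ and integrating over the lines, we find that
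\[
\int_{K'}\|D_sF(v)-\nabla F(v)\|\,dv=O(s).
\]
Thus, the set of $v\in K'$ at which $F$ is not differentiable or $\|D_sF(v)-\nabla F(v)\|>\rho_0$ has measure $O(\rho_0^{n+1})$. At most $O(N^\nu\rho_0^{-n})$ nodes of the unshifted grids can be moved into $K'$ by some $\xi\in[0,1]^n$. The shifts that place a node in the exceptional set therefore have measure $O(N^\nu\rho_0)$, which is summable in $\nu$.

By the Borel--Cantelli lemma, for almost every $\xi$ and all large $\nu$, each node $v\in K'$ has
\[
\|a_v-F(v)\|\leq\rho_0^{n+3} ~~~\mbox{ and }~~~ \|A_v-\nabla F(v)\|\leq(1+2\sqrt n)\rho_0.
\]
Relative to exact data, $T_{k,i}(x)$ changes by $O(\rho_0\rho_k)=o(\sigma\rho_k)$ for $x\in K$. The factors $1/2$ in \eqref{eqn:slack} and \eqref{eqn:goodscale} absorb this change. Proposition \ref{pClip} applies with $L+1$ in place of $L$, and the bound on the Jacobian increases by $O(\rho_0)$. We conclude by taking countably many cubes.\eop

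In particular, any approximations of a tame lLc mapping with known, vanishing uniform errors can be converted, after passing to a subsequence, into approximations that also preserve stationarity.

\section{Inverse Problems with ReLU Networks}

The standard schedule must serve all subanalytic mappings, and its scales are far too small for numerical work. When the complexity of the mapping is known, polynomially many digits can suffice. We show this for the least-squares inverse problem in \cite[Sec.~5]{Royset}, where the weights and biases of the networks are fixed and the input is optimized.

A {\em ReLU network} is a finite list of gates. Each gate computes either an affine function, with rational coefficients, of $x$ and earlier gates, or $\max\{0,\cdot\}$ of an earlier gate. Some of the gates form the output $G:\reals^n\to\reals^m$. We consider
\[
f=g\circ G ~~\mbox{ on }~~ \cube(0,r),
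\]
where $g$ is a rational polynomial of degree at most two and $r\in\nats$. Let $\ell\geq n$ be the bit length of these data.

\begin{theorem}{\rm (smoothing in polynomial time).}\label{tReLU}
For every $b\in\nats$, the multiscale clipping algorithm, with $p=n$ and suitable parameters, defines a $C^2$ function $\hat f$ with the following property. For each $x\in\cube(0,r)$, there is $x'$ such that
\[
|\hat f(x)-f(x)|\leq2^{-b},~~~~~\|x-x'\|\leq2^{-b},~~~~~\dist\big(\nabla\hat f(x),\con\partial f(x')\big)\leq2^{-b},
\]
and $\|\nabla^2\hat f(x)\|\leq2^{\poly(\ell,b)}$. For rational $x\in\cube(0,r)$, the quantities $\hat f(x)$ and $\nabla\hat f(x)$ can be computed deterministically to within $2^{-b'}$ in time polynomial in $\ell$, $b$, $b'$, and the bit length of $x$.
\end{theorem}
\state{Proof} First, we describe the kinks of $G$. Once each max-gate is declared active or inactive, every gate becomes an affine function of $x$. Its coefficients are sums, over paths in the network, of products of the data, and they have a common denominator and numerators of polynomial bit length. The zero sets of all such nonconstant functions form a finite family of hyperplanes $\{\langle a,\cdot\rangle=\alpha\}$. They have integer coefficients bounded by some $D=2^{\poly(\ell)}$, which can be computed without listing the hyperplanes. By induction over the gates, $G$ is affine on the closure of each open region $P$ of this arrangement. If $A_P$ is its Jacobian on $P$, then
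\begin{equation}\label{eqn:regions}
JG(v)=\con\{A_P~|~v\in\cl P\}.
\end{equation}

Second, set $Q=(2nD)^{2n+2}$. For fixed $x$ and $0<t\leq1/Q$, let $V(t)$ be the intersection of the hyperplanes that meet $\cube(x,t)$, with $V(t)=\reals^n$ if there are none. We claim that
\begin{equation}\label{eqn:flat}
V(t)\cap\cube(x,Qt)\neq\emptyset.
\end{equation}
Each of these hyperplanes has $|\langle a,x\rangle-\alpha|\leq nDt$. Select a maximal subfamily with linearly independent normals, and a nonzero maximal minor $\Delta$ of these normals. Then, $1\leq|\Delta|\leq n!D^n$. By Cramer's rule, the selected hyperplanes have a common point $x'$ with $\|x-x'\|_\infty\leq Q_0t$, where $Q_0=n\cdot n!D^n\leq Q$. The normal of any other hyperplane meeting the cube is a combination of the selected normals with coefficients in $\ints/\Delta$. Its residual $\langle a,x'\rangle-\alpha$ therefore lies in $\ints/\Delta$. The absolute value of the residual is at most $nD(1+Q_0)t<1/|\Delta|$, so it vanishes. This proves \eqref{eqn:flat}.

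Third, let $\tau,\rho\in(0,1/Q]$. The $n+2$ sets $V(\tau^j\rho)$, $j=0,\dots,n+1$, are nested nonempty affine subspaces of $\reals^n$, so two consecutive ones coincide. Thus, there are $t\in\{\rho,\tau\rho,\dots,\tau^n\rho\}$ and $x'\in V(t)=V(\tau t)$ with $\|x-x'\|_\infty\leq Q\tau t\leq t$. Let $v\in\cube(x,t)$. Each hyperplane either contains $x'$ or has $v$ and $x'$ strictly on the same side. Hence, $v\in\cl P$ implies $x'\in\cl P$. In view of \eqref{eqn:regions},
\begin{equation}\label{eqn:cone}
A\in JG(x') ~\mbox{ and }~ G(v)+A(x'-v)=G(x')~~~~\forall v\in\cube(x,t),~A\in JG(v).
\end{equation}

Fourth, we choose the parameters. Compute an integer $L=2^{\poly(\ell)}$ that bounds the Lipschitz constants of $G$ and $f$, as well as $\|\nabla g(G(\cdot))\|$ and $\|\nabla^2g\|$, on $\cube(0,r+2)$. Use $\omega(s)=6s^5-15s^4+10s^3$ on $[0,1]$, the clipping map \eqref{eqn:scalarclip}, $\xi=0$, and
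\[
\sigma=\frac{2^{-b}}{2\cdot3^{n+3}Nc},~~~~~~\tau=\frac{\sigma}{4nL^3Q},~~~~~~\rho_k=\tau^{2n+1-k},~~k=0,\dots,n.
\]
Then, $\epsilon=2^{-b-1}$ in Proposition \ref{pClip}, and its hypothesis (a) holds with $z=f(x)$ because $L\sqrt n\,\tau\leq\sigma$. The chain rule \cite[Thm.~2.6.6]{Clarke} gives $Jf(v)=\{A^\top\nabla g(G(v))~|~A\in JG(v)\}$.

Apply the third step with $\rho=\rho_n$. The resulting $t$ is one of the scales, and \eqref{eqn:cone} implies that $\|G(v)+A(x-v)-G(x)\|\leq2L\sqrt n\,Q\tau t$. After a Taylor expansion of $g$, the linearization error of $f$ satisfies
\[
e(x,t)\leq2L^2\sqrt n\,Q\tau t+\tfrac12nL^3t^2\leq4nL^3Q\tau t=\sigma t.
\]
Hypothesis (b) holds as well, and the proposition yields the bounds on $\hat f(x)$ and $\nabla^2\hat f(x)$.

Apply the third step once more, now with $\rho=\tau$. We obtain a point $x'$ with $\|x-x'\|\leq\sqrt n\,\tau\leq2^{-b}$ and $JG(v)\subset JG(x')$ for all $v\in\cube(x,\rho_n)$. Every subgradient used by the algorithm at $x$ is then within $2\sqrt nL^3\tau\leq2^{-b-1}$ of the convex set $Jf(x')$. The bound on $\nabla\hat f(x)$ follows.

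Finally, we account for the computations. The $N$ nodes have polynomial bit length. At a node $v$, we propagate through the network the value and a gradient of each gate. A max-gate is declared active when the first nonzero entry in the list formed by the value and the gradient of its input is positive. This is lexicographic differentiation \cite{Nesterov}. By induction over the gates, the resulting affine mapping agrees with $G$ near $v+(s,s^2,\dots,s^n)$ for all small $s>0$. Its Jacobian belongs to $JG(v)$, and we have an oracle for $f$ that runs in polynomial time.

Step 1 and its derivative can be carried out in exact rational arithmetic. By \eqref{eqn:gradupdate}, $\|\nabla H(x)\|$ remains below $2^{\poly(\ell,b)}$ in Step 2. On that range, each of the $n(n+1)$ updates of the pair $(H(x),\nabla H(x))$ is a piecewise polynomial mapping of bounded degree with Lipschitz constant $2^{\poly(\ell,b)}$. Rounding to $b'+\poly(\ell,b)$ binary places after each update therefore achieves the required accuracy.\eop

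For comparison, consider averaging the single unit $\max\{0,\langle a,x\rangle-\alpha\}$ over a cube. The gradient of the average is $a$ times the fraction of the cube that lies in a half-space, and computing such volumes is \#P-hard \cite{DyerFrieze}.

\section{Rates and Lower Bounds}

For a given polynomially tame function, the parameters can be fixed powers of the largest scale. This produces a H\"older bound on the solution error.

\begin{theorem}{\rm (solution error).}\label{tRates}
Suppose that $f:\reals^n\to\reals$ is polynomially tame and lLc, $X$ is nonempty, compact, and definable in the same polynomially bounded structure, and $\gamma>0$. Let
\[
\Sigma=\{x\in X~|~0\in\con\partial f(x)+N_X(x)\}.
\]
For $M\in\nats$ and $\delta\in(0,1)$, let $f^\delta$ be the output of the algorithm with $p=n$, the clipping map \eqref{eqn:scalarclip}, $\sigma=t_0$, and $\rho_k=t_{k+1}\cdots t_{n+1}$, where $t_j=\delta^{M^{j-n-1}}$. Then, there are $M$ and $\alpha>0$ such that, for all small $\delta$ and all $x\in X$,
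\[
|f^\delta(x)-f(x)|\leq\delta,~~~~~~\|\nabla^2f^\delta(x)\|\leq\delta^{-1-\gamma},
\]
\[
\dist\big(0,\nabla f^\delta(x)+N_X(x)\big)\leq\sigma~~~\Longrightarrow~~~\dist(x,\Sigma)\leq\delta^\alpha.
\]
\end{theorem}
\state{Proof} Take the gauge $\psi$ from Theorem \ref{tScales} for a cube containing $X$. Choose $M\geq\max\{2,4/\gamma\}$ with $\psi(s)\geq s^M$ for small $s$. Since $t_{j+1}=t_j^M$, the vector $(t_0,\dots,t_{n+1})$ is $\psi$-separated for small $\delta$. As in the proof of Theorem \ref{tMain}, Proposition \ref{pClip} applies on $X$, now with $\epsilon=O(\sigma)$, $\rho_n=\delta$, and $\rho_0\geq\delta^{1+2/M}$. This gives the first two estimates.

The set $\Sigma$ contains the minimizers of $f$ over $X$ and is therefore nonempty. For $s\in(0,1]$, define
\[
\zeta(s)=\sup\big\{\dist(x,\Sigma)~\big|~x\in X,~\dist\big(0,J_sf(x)+N_X(x)\big)\leq s\big\}.
\]
If $x^\nu$ is feasible in this supremum for $s^\nu\to0$, then its cluster points lie in $\Sigma$, by the closedness of $\gph N_X$ and the properties of $Jf$ used in the proof of Theorem \ref{tMain}. Compactness of $X$ implies that $\zeta(s)\to0$. Since $\zeta$ is definable, $\zeta(s)\leq s^{\alpha'}$ for some $\alpha'>0$ and all small $s$. A point satisfying the premise of the implication is feasible for $s=\epsilon+\sigma\geq\delta$. As $s=O(\delta^{M^{-n-1}})$, any positive $\alpha<\alpha'M^{-n-1}$ works.\eop

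The exponent in the bound on the second derivative cannot be improved beyond $-1$. If $\hat f$ is within $\delta$ of $|x|$, then $\hat f(4\delta)-2\hat f(0)+\hat f(-4\delta)\geq4\delta$, and so $\hat f''\geq1/(4\delta)$ somewhere.

The number of oracle calls must grow with the dimension, even for adaptive methods and convex functions.

\begin{proposition}{\rm (necessity of $n+1$ calls).}
Consider a deterministic method that, given $\nu$ and $x\in\reals^n$, makes at most $n$ oracle calls, possibly adaptively and anywhere in $\reals^n$, and then returns $\nabla f^\nu(x)$ for a continuously differentiable function $f^\nu$. There are a convex piecewise affine function $f$ and an oracle for it such that \eqref{eqn:goal} fails.
\end{proposition}
\state{Proof} Let $g_0,\dots,g_n$ be the vertices of a simplex with the origin in its interior. For nonempty $I\subset\{0,\dots,n\}$, set $f_I(x)=\max_{i\in I}\langle g_i,x\rangle$, and let the oracle return the active $g_i$ of smallest index. Suppose that \eqref{eqn:goal} holds for every $f_I$.

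The function $f=f_{\{0,\dots,n\}}$ has the origin as its only minimizer, and \eqref{eqn:goal} implies uniform convergence on bounded sets. The minimizers $x^\nu$ of $f^\nu$ over the unit ball thus tend to $0$, and $\nabla f^\nu(x^\nu)=0$ for large $\nu$. At $x^\nu$, the method sees at most $n$ of the vectors $g_i$. Along a subsequence, their indices lie in one set $I$ with $n$ elements. The oracle for $f_I$ gives the same answers to these calls, so $\nabla f_I^\nu(x^\nu)=0$ along the subsequence. By \eqref{eqn:goal}, $0\in Jf_I(0)=\con\{g_i~|~i\in I\}$. This is impossible because that set is a facet of the simplex.\eop

The least number of oracle calls that permits consistent smoothing of all subanalytic lLc functions on $\reals^n$ therefore lies between $n+1$ and $(n+1)^2$. We leave its exact order open.

\begin{thebibliography}{99}\small

\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~Lewis. Tame functions are semismooth. {\em Mathematical Programming}, 117:5--19, 2009.

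\bibitem{BoltePauwels} J.~Bolte and E.~Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. {\em Mathematical Programming}, 188:19--51, 2021.

\bibitem{BurkeChenSun} J.~V. Burke, X.~Chen, and H.~Sun. The subdifferential of measurable composite max integrands and smoothing approximation. {\em Mathematical Programming}, 181:229--264, 2020.

\bibitem{BurkeHoheisel} J.~V. Burke and T.~Hoheisel. Epi-convergent smoothing with applications to convex composite functions. {\em SIAM J. Optimization}, 23:1457--1479, 2013.

\bibitem{BurkeHoheiselKanzow} J.~V. Burke, T.~Hoheisel, and C.~Kanzow. Gradient consistency for integral-convolution smoothing functions. {\em Set-Valued and Variational Analysis}, 21:359--376, 2013.

\bibitem{Chen} X.~Chen. Smoothing methods for nonsmooth, nonconvex minimization. {\em Mathematical Programming}, 134:71--99, 2012.

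\bibitem{Clarke} F.~H. Clarke. {\em Optimization and Nonsmooth Analysis}. Wiley, 1983.

\bibitem{CzarneckiRifford} M.-O. Czarnecki and L.~Rifford. Approximation and regularization of Lipschitz functions: convergence of the gradients. {\em Transactions of the AMS}, 358:4467--4520, 2006.

\bibitem{DDKL} D.~Davis, D.~Drusvyatskiy, S.~Kakade, and J.~D. Lee. Stochastic subgradient method converges on tame functions. {\em Foundations of Computational Mathematics}, 20:119--154, 2020.

\bibitem{DriesVal} L.~van den Dries. $T$-convexity and tame extensions II. {\em J. Symbolic Logic}, 62:14--34, 1997.

\bibitem{Dries} L.~van den Dries. {\em Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{DriesMiller} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. {\em Duke Mathematical J.}, 84:497--540, 1996.

\bibitem{DrusvyatskiyLarsson} D.~Drusvyatskiy and M.~Larsson. Approximating functions on stratified sets. {\em Transactions of the AMS}, 367:725--749, 2015.

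\bibitem{DyerFrieze} M.~E. Dyer and A.~M. Frieze. On the complexity of computing the volume of a polyhedron. {\em SIAM J. Computing}, 17:967--974, 1988.

\bibitem{Ermoliev} Y.~M. Ermoliev, V.~I. Norkin, and R.~J-B Wets. The minimization of semicontinuous functions: mollifier subgradients. {\em SIAM J. Control and Optimization}, 33:149--167, 1995.

\bibitem{Fischer} A.~Fischer. Approximation of o-minimal maps satisfying a Lipschitz condition. {\em Annals of Pure and Applied Logic}, 165:787--802, 2014.

\bibitem{Harten} A.~Harten, B.~Engquist, S.~Osher, and S.~R. Chakravarthy. Uniformly high order accurate essentially non-oscillatory schemes, III. {\em J. Computational Physics}, 71:231--303, 1987.

\bibitem{Jordan} M.~I. Jordan, G.~Kornowski, T.~Lin, O.~Shamir, and M.~Zampetakis. Deterministic nonsmooth nonconvex optimization. In {\em Conference on Learning Theory}, 2023. arXiv:2302.08300.

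\bibitem{Kolmogorov} A.~N. Kolmogorov. On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition. {\em Doklady Akademii Nauk SSSR}, 114:953--956, 1957.

\bibitem{Kornowski} G.~Kornowski. The exponential price of determinism in nonsmooth nonconvex optimization. arXiv:2609.23837, 2026.

\bibitem{KornowskiShamir} G.~Kornowski and O.~Shamir. Oracle complexity in nonsmooth nonconvex optimization. {\em J. Machine Learning Research}, 23, 2022.

\bibitem{Kurdyka} K.~Kurdyka. On gradients of functions definable in o-minimal structures. {\em Annales de l'Institut Fourier}, 48:769--783, 1998.

\bibitem{Nesterov} Y.~Nesterov. Lexicographic differentiation of nonsmooth functions. {\em Mathematical Programming}, 104:669--700, 2005.

\bibitem{NguyenValette} N.~Nguyen, A.~Valette, and G.~Valette. Inner Lipschitz approximation in o-minimal structures. arXiv:2603.06443, 2026.

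\bibitem{VaAn} R.~T. Rockafellar and R.~J-B Wets. {\em Variational Analysis}. Springer, 1998.

\bibitem{Royset} J.~O. Royset. Consistent approximations in composite optimization. {\em Mathematical Programming}, 201:339--372, 2023. arXiv:2201.05250.

\bibitem{Schechtman} S.~Schechtman. The gradient's limit of a definable family of functions admits a variational stratification. arXiv:2402.08272, 2024.

\bibitem{Whitney} H.~Whitney. Analytic extensions of differentiable functions defined in closed sets. {\em Transactions of the AMS}, 36:63--89, 1934.

\end{thebibliography}

\end{document}
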